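\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\De}{\underline D}
\newcommand{\od}{{\mathcal D}_{A/k}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\G}{\mathfrak}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ider}{IDer}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}

\newcounter{numero}[section]
\renewcommand{\thenumero}{(\thesection.\arabic{numero})}
\newcommand{\numero}{\medskip\refstepcounter{numero}\noindent{\sc\thenumero\ }}
\newenvironment{statement}[1]{\medskip\refstepcounter{numero}\noindent
{\sc\thenumero\ #1.}\ \it}{\vspace{1ex}\par}
\newenvironment{remark}{\medskip\refstepcounter{numero}\noindent
{\sc\thenumero\ Remark.}\ }{\vspace{1ex}\par}
\newenvironment{proof}{\noindent{\sc Proof.}\ }{\hfill Q.E.D.\vspace{1ex}\par}

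\begin{document}

\title{Hasse-Schmidt Smooth Covers and the Conjectures of
Zariski-Lipman and Nakai in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every affine or projective variety over an algebraically closed
field of positive characteristic has a finite separable cover whose tangent
sheaf is locally free and whose derivations are all integrable. The
Hasse-Schmidt versions of the Zariski-Lipman conjecture (Matsumura) and of
Nakai's conjecture (Ishibashi, Traves) are therefore false in every positive
characteristic. They fail even for homogeneous surfaces in three-space.
We also show that commuting iterative Hasse-Schmidt derivations do characterize
smoothness, and we construct an excellent discrete valuation ring with a
non-integrable derivation over a coefficient field.\medskip

\noindent Keywords: Hasse-Schmidt derivation, Differential operator,
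Zariski-Lipman conjecture, Nakai's conjecture.\\
MSC 2020: 13N15, 13N10, 13A35, 14B05.
\end{abstract}

\section*{Introduction}

Let $A$ be a finitely generated domain over an algebraically closed field $k$.
In characteristic zero, the Zariski-Lipman conjecture predicts that $A$ is smooth
if $\Der_k(A)$ is projective, and Nakai's conjecture predicts the same if the
derivations generate the ring of differential operators. In characteristic $p>0$
both statements have to be changed. The surface $xy=z^p$ has a free module of
derivations \cite{lipman}, and derivations do not generate the differential
operators of a polynomial ring.

Hasse-Schmidt derivations were expected to repair both defects. Matsumura
(\cite{mat82}, p.~241) proposed the Zariski-Lipman conjecture for integrable
derivations. Ishibashi \cite{ishibashi} and Traves \cite{traves} formulated
Nakai's conjecture with components of Hasse-Schmidt derivations as generators.
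Following \cite{nar20}, call $A$ {\em HS-smooth} if $\Der_k(A)$ is projective and
all its elements are integrable. By a theorem of Narv\'aez-Macarro \cite{nar09},
such an algebra satisfies the hypotheses of both conjectures. So either
conjecture would imply that HS-smooth algebras are smooth.
\medskip

We prove that, on the contrary, {\em every finitely generated domain over $k$ has
a finite separable HS-smooth extension} when $p>0$. More generally, on a normal
projective variety of dimension $d$, any reflexive sheaf of rank $d$ becomes,
up to a twist, the tangent sheaf of a finite separable cover on which all
derivations are integrable.
\medskip

In characteristic zero, a recent preprint \cite{openai} gives a singular normal
surface with free tangent sheaf. We make no use of it. The situation there is
quite different, since the Zariski-Lipman conjecture holds for graded rings
\cite{hochster} and for complete intersections \cite{kallstrom}. In
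characteristic $p$, surfaces with free tangent sheaf have been studied without
the integrability condition in \cite{lipman,graf}, and the Hasse-Schmidt version
of Nakai's conjecture is known for varieties with smooth normalization
\cite{traves}.
\medskip

The paper is arranged as follows. Section 1 fixes the terminology and collects
the facts we need on integrability and on covers.
\medskip

Section 2 proves the main theorem \ref{main}. We take three successive covers:
the first adjusts the canonical class, the second prescribes the tangent sheaf,
and the third makes every derivation integrable.
\medskip

Section 3 draws the consequences for the two conjectures and gives an explicit
homogeneous counterexample for each $p$. It also contains a converse to the
theorem of \cite{nar09}, for normal surfaces and for $\mathbb Q$-Gorenstein
varieties of any dimension.
\medskip

Section 4 shows that Matsumura's conjecture becomes true for normal varieties
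if the integrals are required to be iterative and to commute. It ends with the
answer to a question of Fern\'andez-Lebr\'on and Narv\'aez-Macarro (\cite{fn},
Remark 3.16), listed as open in \cite{tirado}, about regular local rings.

\section{Preliminaries and notations}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$.
Varieties are irreducible and reduced, $\Omega_Z=\Omega_{Z/k}$, and $\TT_Z$ is
the dual of $\Omega_Z$.

\numero {\it Integrable derivations} (cf. \cite{mat82} and \cite{mat86}, \S 27).
\medskip

A Hasse-Schmidt derivation $\De=(D_i)$ of length $m$ of a $k$-algebra $A$ is a
$k$-algebra homomorphism
$$A\to A[t]/(t^{m+1}),\qquad x\mapsto \sum_i D_i(x)t^i,\qquad D_0=1_A.$$
For $m=\infty$ the target is $A[[t]]$, and we write $\De\in\HS_k(A)$.
Hasse-Schmidt derivations of a given length form a group, and they extend
uniquely to localizations. The components $D_1$ of the elements of $\HS_k(A)$ are
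the {\em integrable} derivations. They form a submodule $\Ider_k(A)$ of
$\Der_k(A)$. We call $\De$ {\em iterative} if $D_iD_j=\binom{i+j}{i}D_{i+j}$ for
all $i,j$. Given $\De^1,\dots,\De^r\in\HS_k(A)$ and $\mu\in\mathbb N^r$, we put
$D_\mu=D^1_{\mu_1}\circ\cdots\circ D^r_{\mu_r}$.

\numero \label{symb} {\it Symbols} (cf. \cite{nar09}, \S\S 1, 2).
\medskip

Let $\od^{(n)}$ be the module of differential operators of order $\le n$. The
symbol of $P\in\od^{(n)}$ is the symmetric $n$-linear form on $\Omega_A$ given by
$$\sigma_n(P)(dx_1,\dots,dx_n)=[\cdots[[P,x_1],x_2],\dots,x_n].$$
One has $\sigma_n(D_n)(\alpha_1,\dots,\alpha_n)=\prod_l\alpha_l(D_1)$, and the
symbol of a composition is the shuffle product of the symbols. Hence, for
$|\mu|=n$, the value $\sigma_n(D_\mu)(\alpha_1,\dots,\alpha_n)$ is a sum of
products $\prod_l\alpha_l(\delta_l)$ with $\delta_l\in\Der_k(A)$.

\begin{statement}{Definition}
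Let $A$ be a finitely generated $k$-algebra. It is {\em HS-smooth} if
$\Der_k(A)$ is projective and equal to $\Ider_k(A)$. It satisfies {\em Nakai's
condition} if, for every $n$, the left $A$-module $\od^{(n)}$ is generated by the
operators $D_\mu$ with $|\mu|\le n$, formed from arbitrary finite families in
$\HS_k(A)$.
\end{statement}

Nakai's condition implies the one considered in \cite{traves}, which only asks
that $A$ and the components of Hasse-Schmidt derivations generate the ring $\od$.

\begin{statement}{Theorem}\label{narvaez} {\rm (\cite{nar09}, \S 2)}
If $A$ is HS-smooth, there is an isomorphism from the divided power algebra of
$\Der_k(A)$ onto ${\rm gr}\,\od$ which sends the $n$-th divided power of $D_1$ to
the class of $D_n$, for every $\De\in\HS_k(A)$. In particular, $A$ satisfies
Nakai's condition.
\end{statement}

The next proposition lets us check integrability locally. The first step of its
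proof goes back to \cite{fn}, \S 2, and \cite{nar09}, \S 1.1.

\begin{statement}{Proposition}\label{local}
Let $X$ be a $k$-scheme of finite type. If $\Ider_k(A)=\Der_k(A)$ for the members
$\Spec A$ of one affine open covering of $X$, then this holds for every affine
open subset of $X$.
\end{statement}

\begin{proof}
The equality $\Ider_k(A)=\Der_k(A)$ holds if and only if every Hasse-Schmidt
derivation of finite length $m$ extends to length $m+1$. The ``if'' part is
clear. Conversely, if $D_1=\dots=D_{l-1}=0$, then $D_l$ is a derivation. Take an
integral of $D_l$, substitute $t^l$ for $t$, and divide $\De$ by the result. This
kills $D_l$ as well. By induction, $\De$ is a product of truncations of elements
of $\HS_k(A)$.

The equality passes from $A$ to $A_f$, because $\Der_k(A_f)=\Der_k(A)_f$.
Conversely, suppose it holds on a covering of $\Spec A$ by principal open sets.
The local extensions of a given $\De$ from length $m$ to length $m+1$ then form a
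torsor under the tangent sheaf. This torsor is trivial since $\Spec A$ is affine.
The proposition follows from these two facts.
\end{proof}

In this situation we say that {\em all derivations of $X$ are integrable}.

\numero \label{covers} {\it Covers.}
\medskip

A {\em cover} is a finite surjective morphism $\pi:X\to Z$ of normal varieties
with separable function field extension. For a reflexive sheaf $\EE$ we put
$\pi^{[*]}\EE=(\pi^*\EE)^{**}$, which equals $\pi^*\EE$ if $\pi$ is flat. We use
the following standard facts.

(a) A generic isomorphism between reflexive sheaves on a normal variety is an
isomorphism if it is so at all points of codimension one.

(b) Let $X\to Z$ be finite, flat and generically \'etale, with $Z$ normal. Then
$X$ satisfies Serre's condition $S_2$. If $X$ is smooth at the points above the
codimension one points of $Z$, then $X$ is normal, and each of its connected
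components is a flat cover of $Z$.

(c) Let $Z$ be projective, $L$ ample and $\mathcal F$ coherent. For $n\gg0$, the
global sections of $\mathcal F\otimes L^n$ {\em generate $1$-jets}, that is, they
surject onto $\mathcal F\otimes L^n\otimes\OO_Z/\G m_z^2$ for every closed point
$z$. Indeed, $\mathcal F\otimes L^n$ is the product of a globally generated sheaf
and a very ample one.
\medskip

In local computations we trivialize $L$ and regard sections of its powers as
functions.

\section{Constructing covers with integrable derivations}

In this section $Z$ is a normal projective variety of dimension $d\ge1$, $K$ is
its function field, $L$ is an ample invertible sheaf and $\EE$ is a reflexive
sheaf of rank $d$. Let $Z^0$ be the open set where $Z$ is smooth and $\EE$ is
locally free. Its complement has codimension $\ge2$. Determinants and products of
sheaves of rank one are understood in the reflexive sense.

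\begin{statement}{Proposition}\label{det}
There are a cover $\pi:X\to Z$ and a positive multiple $n$ of $p-1$ such that
$\omega_X\otimes\det\pi^{[*]}\EE\simeq\pi^*L^n$. If $\omega_Z\otimes\det\EE$ is
invertible, $\pi$ can be chosen flat.
\end{statement}

\begin{proof}
Put $\mathcal N=L^n\otimes(\omega_Z\otimes\det\EE)^{-1}$, with $n$ a large
multiple of $p-1$. Let $W$ be the total space of $\mathcal N|_{Z^0}$, with
tautological section $y$. For general $\alpha\in H^0(Z,\mathcal N)$ and
$\beta\in H^0(Z,\mathcal N^2)$, let $X^0\subset W$ be the hypersurface
$$y^2+\alpha y+\beta=0.$$
A given closed point $(z,y_0)\in W$ is a singular point of $X^0$ if and only if
$2y_0+\alpha(z)=0$ and the $1$-jet of $y_0^2+\alpha y_0+\beta$ at $z$ vanishes.
By \ref{covers}(c) these are $d+2$ independent affine conditions on
$(\alpha,\beta)$. Since $\dim W=d+1$, the general $X^0$ is smooth. It is
generically \'etale over $Z^0$, because $\alpha^2-4\beta\neq0$. By adjunction,
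$\omega_{X^0}$ is the pullback of
$\omega_Z\otimes\mathcal N=L^n\otimes(\det\EE)^{-1}$. We take for $X$ the
normalization of $Z$ in a component of $X^0$. If $\mathcal N$ is invertible, the
equation makes sense over all of $Z$, and \ref{covers}(b) gives flatness.
\end{proof}

The next two covers are defined by equations of Artin-Schreier type. Such
equations are \'etale wherever their linear coefficient is invertible, however
the constant term is chosen. This is the principle behind Abhyankar's \'etale
covers of affine spaces (cf. \cite{kedlaya}). We use the constant term to control
the tangent sheaf along the branch divisor.

\begin{statement}{Proposition}\label{tangent}
Assume that $\omega_Z\otimes\det\EE\simeq L^n$, with $n$ a positive multiple of
$p-1$. Then there are a flat cover $\pi:X\to Z$ and an integer $m>0$ such that
$\TT_X\simeq\pi^*(\EE\otimes L^{-m})$.
\end{statement}

\begin{proof}
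Let $j$ be a large multiple of $p-1$. Put $\EE'=\EE\otimes L^j$ and
$n+dj=(p-1)e$. Let $\varphi:\TT_Z\to\EE'$ be a general homomorphism. Its
determinant is a non-zero section $a\in H^0(Z,L^{(p-1)e})$. Let $\Sigma$ be the
finite set of generic points of the divisor of $a$.
\medskip

{\it Step 1: for each $P\in\Sigma$ there is $\xi\in\TT_{Z,P}$ such that
$\varphi(\xi)\in a\EE'_P$ and $\xi(a)$ is a unit.}

Trivialize the sheaves near a closed point $z\in Z^0$. Call $\varphi$ {\em bad}
at $z$ if both $a$ and $da\circ\adj(\varphi)$ vanish at $z$, where $\adj$ is the
adjugate matrix. This is a closed condition on the $1$-jet of $\varphi$, and it
does not depend on the trivializations. The jets with $a(z)=0$ form an
irreducible hypersurface. It contains the jet of ${\rm diag}(x_1,1,\dots,1)$,
written in the basis $\partial/\partial x_i$ for local coordinates $x_i$ centered
at $z$, and this jet is not bad. So the bad jets have codimension $\ge2$. By
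\ref{covers}(c) and a dimension count, a general $\varphi$ is bad only on a
subset of codimension $\geq 2$. Hence there is $v\in\EE'_P$ such that
$da(\adj(\varphi)v)$ is a unit. Take $\xi=\adj(\varphi)v$, for which
$\varphi(\xi)=av$.
\medskip

{\it Step 2: there are $h_1,\dots,h_d\in K$, regular at every $P\in\Sigma$, such
that the $dh_i$ form a basis of $\Omega_{Z,P}$ and, if $(\partial_i)$ is the dual
basis,}
\begin{equation}\label{adapted}
a^{-1}\varphi(\partial_1),\ \varphi(\partial_2),\ \dots,\ \varphi(\partial_d)
\quad\mbox{\it is a basis of }\EE'_P.
\end{equation}

Fix $P$. Since $\xi(a)$ is a unit, $a$ is a uniformizer at $P$, and there is a
basis $da,dx_2,\dots,dx_d$ of $\Omega_{Z,P}$. Put
$$h_1=a,\qquad h_i=x_i-a\,\xi(x_i)/\xi(a)\quad(i\ge2).$$
The $dh_i$ form a basis, and $\xi(h_i)\equiv0 \bmod a$ for $i\ge2$. Thus
$\partial_1\equiv\xi/\xi(a)\bmod a$, and $\varphi(\partial_1)\in a\EE'_P$. As
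$\det\varphi=a$, this gives (\ref{adapted}). These properties depend only on the
$h_i$ modulo $a^2\OO_{Z,P}$. By weak approximation we can obtain them at all
points of $\Sigma$ simultaneously.
\medskip

{\it Step 3: the cover.} Let $\mathcal I\subset\OO_Z$ be the ideal of functions
$u$ such that all $uh_i$ are regular. It is the unit ideal at the points of
$\Sigma$. Take $N\ge3$ large, and put $N_1=N-1$ and $N_i=N$ for $i\geq2$. Since
$\mathcal I\otimes L^{eN_i}$ is globally generated, it has a section $u_i$ which
vanishes at no point of $\Sigma$. In the total space of $\bigoplus_iL^{eN_i}$,
with tautological sections $y_i$, define $X$ by
\begin{equation}\label{first}
y_i^p+a^{N_i}y_i=u_i^ph_i,\qquad i=1,\dots,d.
\end{equation}
All terms are sections of $L^{peN_i}$. The projection $\pi:X\to Z$ is finite and
flat, and it is \'etale where $a\ne0$.

Let $Q\in X$ lie above $P\in\Sigma$. The differentials of the equations are
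\begin{equation}\label{dfirst}
a^{N_i}dy_i+N_ia^{N_i-1}y_i\,da-u_i^p\,dh_i.
\end{equation}
Modulo $a$ they reduce to $-u_i^pdh_i$. By the Jacobian criterion, $X$ is smooth
at $Q$ and the $dy_i$ form a basis of $\Omega_{X,Q}$. So $X$ is normal by
\ref{covers}(b), and we replace it by a connected component.

Put $\eta_i=a^{-N_i}dh_i$. Since every $N_l\ge2$, the form $a^{-1}da$ belongs to
$\sum_la\,\OO_{Z,P}\,\eta_l$. The vanishing of (\ref{dfirst}) on $X$ therefore
gives
$$dy_i\in u_i^p\eta_i+\sum_la\,\OO_{X,Q}\,\eta_l .$$
Hence the $\eta_i$ also form a basis of $\Omega_{X,Q}$, and the
$a^{N_i}\partial_i$ form a basis of $\TT_{X,Q}$. By (\ref{adapted}), the
rational map
$$a^{-N}\varphi\circ d\pi:\ \TT_X\dashrightarrow
\pi^*\bigl(\EE\otimes L^{j-N(p-1)e}\bigr)$$
is an isomorphism at $Q$. It is clearly an isomorphism at the codimension one
points where $a\ne0$. We conclude by \ref{covers}(a), with $m=N(p-1)e-j$.
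\end{proof}

To integrate derivations we need a lifting lemma in the style of Elkik
\cite{elkik}. What matters is that its constant does not depend on the target
algebra.

\begin{statement}{Lemma}\label{lift}
Let $R$ be a finitely generated $k$-algebra which is smooth outside $V(\G a)$,
for an ideal $\G a$. Every sufficiently large integer $c$ has the following
property. Let $A$ be a finite free $R$-algebra, $I=\G aA$, $s\ge c$ and $n\ge2$.
Let
$$\psi=\sum_{l<n}\psi_lt^l:R\to A[t]/(t^n)$$
be a $k$-algebra homomorphism such that $\psi_0$ is the structure map and
$\psi_l(R)\subset I^s$ for $0<l<n$. Then $\psi$ lifts to a $k$-algebra
homomorphism $R\to A[t]/(t^{n+1})$ with $\psi_n(R)\subset I^{2s-c}$.
\end{statement}

\begin{proof}
Write $R=S/\G f$, with $S=k[x_1,\dots,x_N]$. For an $R$-module $M$, let $T^1(M)$
be the cokernel of $\Der_k(S,M)\to\Hom_R(\G f/\G f^2,M)$. Let
$\mathcal R=\bigoplus_m\G a^m$ be the Rees algebra. Then
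$T^1(\mathcal R)=\bigoplus_mT^1(\G a^m)$ is a finitely generated graded
$\mathcal R$-module, say generated in degrees $\le c_2$. By smoothness it
vanishes outside $V(\G a)$, so it is killed by some power
$\G a^{c_1}\subset R=\mathcal R_0$.

Let $m\ge c\ge c_1+c_2$. Then
$T^1(\G a^m)=\mathcal R_{c_1}\cdot T^1(\G a^{m-c_1})$. So the map induced by the
inclusion $\G a^m\subset\G a^{m-c_1}$ has image in
$\G a^{c_1}T^1(\G a^{m-c_1})=0$. Since $A$ is free over $R$, it follows that
\begin{equation}\label{zero}
T^1(I^m)\to T^1(I^{m-c})\quad\mbox{is zero for all }m\ge c.
\end{equation}

Define $\Psi:S\to A[t]/(t^{n+1})$ by $\Psi(x_i)=\sum_{l<n}\psi_l(x_i)t^l$, and
let $\Psi_n$ be its coefficient of $t^n$. Each term of $\Psi_n(f)$ contains at
least two factors $\psi_l(x_i)$ with $l>0$, so $\Psi_n(S)\subset I^{2s}$. For
$f\in\G f$ we have $\Psi(f)=\Psi_n(f)t^n$. Hence $\Psi_n$ induces an $R$-linear
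map $\G f/\G f^2\to I^{2s}$. By (\ref{zero}) it agrees on $\G f$ with a
derivation $\theta:S\to I^{2s-c}$. The homomorphism $\Psi-\theta t^n$ kills
$\G f$ and gives the required lifting.
\end{proof}

\begin{statement}{Proposition}\label{integr}
There are a flat cover $\pi:X\to Z$ and an integer $m>0$ such that
$\TT_X\simeq\pi^*(\TT_Z\otimes L^{-m})$ and all derivations of $X$ are
integrable.
\end{statement}

\begin{proof}
{\it Step 1: the cover.} Put $q=p^2$, and let $h_1,\dots,h_d$ be a separating
transcendence basis of $K/k$. For $e$ large, choose a non-zero
$b\in H^0(Z,L^{qe})$ such that $(h_1,\dots,h_d)$ is an \'etale morphism from
$\{b\ne0\}$ to $\mathbb A^d$. Choose also a non-zero $a\in H^0(Z,L^{(q-1)e})$
which vanishes on the singular locus of $Z$ but on no component of the divisor of
$b$. Then $\{a=b=0\}$ has codimension $\ge2$, and $Z$ is smooth outside it.

Cover $Z$ by finitely many affine open sets $\Spec R$ on which $L$ is trivial.
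Fix a positive multiple $c$ of $q$ such that, for each of these rings,
lemma \ref{lift} holds for $\G a=(a,b)$ and
$$g_i:=b^ch_i\in R,\qquad \zeta_i:=b^c\,\partial/\partial h_i\in\Der_k(R).$$
Note that $\zeta_i(g_j)=b^{2c}\delta_{ij}$. Put $r=5c$ and $s=4c$. In the total
space of $(L^{re})^{\oplus d}$, define $X$ by
\begin{equation}\label{second}
y_i^q+a^ry_i=b^rh_i,\qquad i=1,\dots,d.
\end{equation}
All terms are sections of $L^{qre}$. The projection $\pi$ is finite and flat, and
it is \'etale where $a\neq0$. Where $b\ne0$, the differentials of the equations
are $a^rdy_i-b^rdh_i$. So $X$ is smooth there, and the forms
$dy_i=b^ra^{-r}dh_i$ are a basis of $\Omega_X$. By \ref{covers}, $X$ is normal
and $d\pi$ identifies $\TT_X$ with
$$a^r\pi^*\TT_Z\simeq\pi^*\bigl(\TT_Z\otimes L^{-r(q-1)e}\bigr).$$

Let $\Spec A$ be the preimage of one of the sets $\Spec R$, and let $I=(a,b)A$.
Thus
$$A=R[y_1,\dots,y_d]/(y_i^q+a^ry_i-b^sg_i).$$
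We have just seen that $\Der_k(A)$ is generated by the extensions of the
derivations $a^r\xi$, with $\xi\in\Der_k(R)$. Such an extension sends $y_i$ to
$b^s\xi(g_i)$. Therefore {\em every derivation of $A$ takes its values in $I^s$.}
\medskip

{\it Step 2: integration.} Let $n\ge2$, and let $\De$ be a Hasse-Schmidt
derivation of $A$ of length $n-1$ with $D_l(A)\subset I^s$ for $0<l<n$. We show
that it extends to length $n$ with $D_n(A)\subset I^s$.

By lemma \ref{lift}, the restriction of $\De$ to $R$ lifts to a homomorphism
$\psi:R\to A[t]/(t^{n+1})$ with $\psi_n(R)\subset I^{2s-c}=I^{7c}$. Put
$Y_i=\sum_{l<n}D_l(y_i)t^l$. The equations of $A$ are satisfied modulo $t^n$, so
$$Y_i^q+\psi(a)^rY_i-\psi(b)^s\psi(g_i)=\epsilon_it^n,\qquad\epsilon_i\in A.$$
Modulo $I^s$, the elements $Y_i,\psi(a),\psi(b)$ are congruent to $y_i,a,b$.
Since $q$ is a power of $p$ dividing $r$ and $s$, the elements
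$Y_i^q,\psi(a)^r,\psi(b)^s$ are congruent to $y_i^q,a^r,b^s$ modulo $I^{qs}$.
Moreover $Y_i$ has no term in $t^n$. Hence
$\epsilon_i\equiv-b^s\psi_n(g_i)\bmod I^{qs}$. As $qs\ge16c$, we get
$\epsilon_i\in I^{11c}$.

A monomial of degree $11c$ in $a,b$ is divisible by $a^{5c}$ or by $b^{6c}$, with
a quotient of degree at least $5c$. So we can write
$$\epsilon_i=b^{6c}v_i-a^{5c}w_i,\qquad v_i,w_i\in I^s.$$
Replace $\psi$ by the homomorphism $\psi+t^n\sum_jv_j\zeta_j$, and $Y_i$ by
$Y_i+w_it^n$. This does not affect $p$-th powers. It changes $\epsilon_i$ into
$$\epsilon_i+a^rw_i-b^{s+2c}v_i=0.$$
We obtain a homomorphism $A\to A[t]/(t^{n+1})$ which extends $\De$. It is
congruent to the identity modulo $I^s$ on $R$ and on the $y_i$, hence on $A$.

By induction on $n$, every derivation of $A$ is integrable. We finish by applying
proposition \ref{local} and replacing $X$ by a connected component.
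\end{proof}

\begin{statement}{Theorem}\label{main}
Let $Z$ be a normal projective variety of dimension $d\geq 1$ over an
algebraically closed field of characteristic $p>0$. Let $L$ be an ample
invertible sheaf and $\EE$ a reflexive sheaf of rank $d$ on $Z$. Then there are a
normal variety $X$, a finite separable surjective morphism $\pi:X\to Z$ and an
integer $m>0$ such that:
\begin{enumerate}
\item[(1)] $\TT_X\simeq\pi^{[*]}(\EE\otimes L^{-m})$.
\item[(2)] All derivations of $X$ are integrable.
\end{enumerate}
If $\omega_Z\otimes\det\EE$ is invertible, $\pi$ can be chosen flat. For
$\EE=\OO_Z^d$, the ring of every affine open subset of $X$ is HS-smooth.
\end{statement}

\begin{proof}
Apply propositions \ref{det}, \ref{tangent} and \ref{integr} in this order. After
each of them, replace $Z$ by the cover obtained, $L$ by its pullback, which is
still ample, and $\EE$ by its reflexive pullback. The last two covers are always
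flat.
\end{proof}

\section{Applications: the conjectures of Zariski-Lipman and Nakai}

\begin{statement}{Corollary}\label{affine}
Let $R$ be a finitely generated domain of dimension $d\ge1$ over $k$. There is a
normal domain $A\supset R$, finite over $R$ and with separable fraction field
extension, such that $\Ider_k(A)=\Der_k(A)$ is free. There are
$\De^1,\dots,\De^d\in\HS_k(A)$ such that, for every $n$, the $D_\mu$ with
$|\mu|\le n$ form a basis of $\od^{(n)}$.

In particular, the integral closure of $R$ in an algebraic closure of its
fraction field is a filtered union of HS-smooth $k$-algebras finite over $R$.
\end{statement}

\begin{proof}
Apply theorem \ref{main} to the normalization $Z$ of a projective closure of
$\Spec R$, with $\EE=\OO_Z^d$ and with $L$ the pullback of $\OO(1)$. Let
$\Spec A$ be the preimage of $\Spec R$. Since $L$ is trivial there, $\Der_k(A)$
is free. Take for the $\De^i$ integrals of a basis and use theorem \ref{narvaez}.
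For the last assertion, apply the first one to the finite extensions of $R$.
\end{proof}

\begin{remark}
A normal variety with a smooth finite cover is $\mathbb Q$-factorial. So for
$R=k[x,y,z,w]/(xy-zw)$ the ring $A$ is necessarily singular, and both conjectures
fail for every $p$.

HS-smooth algebras need not even be Cohen-Macaulay. Let $Z$ be the normal
projective cone over an abelian variety of dimension $d-1\ge2$. Then $\omega_Z$
is invertible and the vertex has depth $2$. The cover in theorem \ref{main}, for
$\EE=\OO_Z^d$, can be taken flat. It then has depth $2$ at every point above the
vertex.
\end{remark}

There are also very small counterexamples. They are graded hypersurfaces, so by
\cite{hochster} they have no analogue in characteristic zero.

\begin{statement}{Proposition}\label{cone}
Let $n=2p$, $f=x^n+xy^{n-1}+yz^{n-1}$ and $A=k[x,y,z]/(f)$. Then $A$ is a normal
domain, singular at the origin, and $\Ider_k(A)=\Der_k(A)$ is free of rank $2$.
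\end{statement}

\begin{proof}
We have
$$f_x=y^{n-1},\qquad f_y=z^{n-1}-xy^{n-2},\qquad f_z=-yz^{n-2}.$$
The origin is the only singular point, so $A$ is a normal domain. The derivations
$$\varepsilon=x\partial_x+y\partial_y+z\partial_z,\qquad
\delta=z^{n-2}\partial_x+y^{n-2}\partial_z$$
kill $f$. The $2\times2$ minors of their coefficient matrix are
$\pm f_x,\pm f_y,\pm f_z$. So they form a basis outside the origin, and hence a
basis of $\Der_k(A)$. The substitution $(x,y,z)\mapsto(1+t)(x,y,z)$ integrates
$\varepsilon$.

Let $J=(f_x,f_y,f_z)A$. In $A/J$ we have $x^n=y^{n-1}=yz^{n-2}=0$ and
$z^{n-1}=xy^{n-2}$. So $A/J$ is spanned by the monomials $x^iy^jz^l$ with
$i\le n-1$, $j,l\le n-2$ and $(j,l)\neq(n-2,n-2)$. Hence $J$ contains all
homogeneous elements of degree $>3n-6$.

To integrate $\delta$ we construct vectors $v_m\in A^3$, homogeneous of degree
$1+m(n-3)$, such that $f(\sum v_mt^m)=0$. We start with $v_0=(x,y,z)$ and
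$v_1=(z^{n-2},0,y^{n-2})$. Suppose that $m\ge2$ and
$$f(v_0+\dots+v_{m-1}t^{m-1})\equiv\epsilon_mt^m \bmod t^{m+1}.$$
We can choose $v_m$ as soon as $\epsilon_m\in J$. For $m=2$,
$$\epsilon_2=\binom n2x^{n-2}z^{2n-4}+\binom{n-1}2y^{2n-3}z^{n-3}.$$
This lies in $J$, because $p$ divides $\binom n2$. For $m\ge3$, the element
$\epsilon_m$ is homogeneous of degree $n+m(n-3)\ge4n-9>3n-6$, so it lies in $J$
too.
\end{proof}

Thus Nakai's condition does not characterize smoothness. The following converse
to theorem \ref{narvaez} identifies what it does characterize in two large
classes of rings.

\begin{statement}{Theorem}\label{converse}
Let $A$ be a normal finitely generated domain over $k$. Assume that $\dim A=2$,
or that some positive reflexive power of $\omega_A$ is invertible. Then the
following conditions are equivalent:
\begin{enumerate}
\item[(1)] $A$ satisfies Nakai's condition.
\item[(2)] $A$ is HS-smooth.
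\end{enumerate}
\end{statement}

\begin{proof}
Only $(1)\Rightarrow(2)$ needs a proof. Nakai's condition in order $1$ gives
$\Ider_k(A)=\Der_k(A)$. Call this module $M$. Let $K$ be the fraction field,
$d=\dim A$, and let $J$ be the image of $\bigwedge^dM$ in the line
$\Lambda=\bigwedge^d\Der_k(K)$. We first prove the following.
\smallskip

$(*)$ {\it Let $q$ be a power of $p$, and let $\theta\in\Lambda^{\otimes(q-1)}$
belong to $J^{q-1}A_P$ for every prime $P$ of height one. Then
$\theta\in J^{q-1}V$ for every discrete valuation ring $V$ of $K$ containing
$A$.}
\smallskip

Take a separating transcendence basis $x_1,\dots,x_d$, with partial derivatives
$\partial_i$ and Taylor operators $\Delta^{(\mu)}$. Write
$\theta=u(\partial_1\wedge\dots\wedge\partial_d)^{q-1}$ and put
$$\phi(g)=\Delta^{(q-1,\dots,q-1)}(ug),\qquad g\in K.$$
If $q=p^e$ and $dx=dx_1\wedge\dots\wedge dx_d$, then
$\phi(g)=(C^e(ug\,dx)/dx)^q$, where $C$ is the Cartier operator on $d$-forms
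(cf. \cite{bk}, \S1.3). Replacing $dx$ by $w\,dx$ replaces $u$ by $uw^{q-1}$ and
leaves this expression unchanged. So $\phi$ depends only on $\theta$. Computing
it in \'etale coordinates at a prime $P$ of height one, we find
$\phi(A_P)\subset A_P$. By normality, $\phi\in\od^{(n)}$ with $n=d(q-1)$.

Choose $\delta_1,\dots,\delta_d\in M$ which form a basis of the $V$-module
$VM\subset\Der_k(K)$. Let $\alpha_1,\dots,\alpha_d\in\Omega_K$ be the dual basis.
Evaluate $\sigma_n(\phi)$ on these forms, each repeated $q-1$ times. By Nakai's
condition and \ref{symb}, the result lies in $V$. On the other hand, it is $u$
times the coefficient of $(Y_1\cdots Y_d)^{q-1}$ in
$$\prod_{i=1}^d\Bigl(\sum_j\alpha_i(\partial_j)Y_j\Bigr)^{q-1}.$$
It is well known that this coefficient is $\det(\alpha_i(\partial_j))^{q-1}$.
Indeed, ${\rm GL}_d$ acts on the one-dimensional top degree part of
$K[Y]/(Y_1^q,\dots,Y_d^q)$ by a power of the determinant, and the scalar matrices
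determine the exponent. Therefore
$$\theta=u\det(\alpha_i(\partial_j))^{q-1}
(\delta_1\wedge\dots\wedge\delta_d)^{q-1}\in J^{q-1}V,$$
which proves $(*)$.
\medskip

Let $\rho:W\to\Spec A$ be the normalized blow-up of the fractional ideal $J$. The
sheaf $\mathcal J=J\OO_W$ is invertible and ample. Suppose that $\rho$ has an
exceptional prime divisor $E$. For $q$ large, $\OO_W(E)\otimes\mathcal J^{q-1}$
is globally generated. A section which generates it at the generic point of $E$
contradicts $(*)$ for $V=\OO_{W,E}$. So $\rho$ has no exceptional divisor.

If $d=2$, it follows that $\rho$ is an isomorphism. If the reflexive power
$\omega_A^{[r]}$ is invertible, then $\mathcal J^r$ and $\rho^*\omega_A^{[-r]}$
agree in codimension one, and so they are isomorphic. The ample sheaf
$\mathcal J^r$ is then trivial on the fibers. Hence $\rho$ is finite, and again
it is an isomorphism.

In both cases $J$ is invertible. Locally it is generated by one element
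$\delta_1\wedge\dots\wedge\delta_d$ with $\delta_i\in M$. These $\delta_i$ form a
basis of $M$ in codimension one, hence a local basis of $M$ by \ref{covers}(a).
\end{proof}

\begin{statement}{Corollary}\label{lci}
Let $A$ be a normal finitely generated domain over $k$ which is locally a
complete intersection and satisfies Nakai's condition. Then every component of
its singular locus has codimension $2$.
\end{statement}

\begin{proof}
By theorem \ref{converse}, $\Der_k(A)$ is projective. We conclude as in
\cite{lipman}. Let $P$ be a minimal prime of the singular locus, of height
$\ge3$. The module $\Omega_{A_P}$ has projective dimension $\le1$, hence depth
$\ge2$. It is locally free on the punctured spectrum, so it is reflexive. Its
dual is free, so it is free and $A_P$ is smooth, a contradiction.
\end{proof}

\begin{remark}
Proposition \ref{cone} shows that codimension $2$ does occur in corollary
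\ref{lci}. The covers defined by (\ref{second}) are also singular in codimension
$2$, along $a=b=0$. We do not know whether an HS-smooth algebra of dimension
$\ge3$ can have an isolated singular point; in characteristic zero this is
excluded by \cite{flenner}. Note also that the proof of theorem \ref{converse}
uses generation order by order, and not merely generation of $\od$ as a ring.
\end{remark}

\section{Taylor expansions and regularity}

A smooth variety has local \'etale coordinates. The associated Taylor expansions
are commuting iterative Hasse-Schmidt derivations, and their first components
form a basis of the tangent sheaf. We show that this stronger property does
detect singularities. For commuting vector fields on complex spaces, compare
\cite{or}.

We use two known results about a noetherian local ring $(B,\G n)$ of
characteristic $p$. The first is the theorem of Hartshorne, Speiser and Lyubeznik
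(\cite{hs}; \cite{lyu}, Prop.~4.4): there is an integer $e_0$ such that every
element of $H^i_{\G n}(B)$ killed by some power of the Frobenius action $F$ is
killed by $F^{e_0}$. The second is Kunz's theorem \cite{kunz}: if $B$ is reduced
and flat over $B^p$, then it is regular.

\begin{statement}{Theorem}\label{iter}
Let $A$ be a normal finitely generated domain of dimension $d$ over $k$. Let
$\De^1,\dots,\De^d\in\HS_k(A)$ be iterative, with pairwise commuting components.
If $D^1_1,\dots,D^d_1$ form a basis of $\Der_k(A)$, then $A$ is smooth.
\end{statement}

\begin{proof}
Suppose not. Let $(B,\G n)$ be the local ring at a generic point of the singular
locus, and let $U$ be its punctured spectrum. Then $U$ is regular,
$\Gamma(U,\OO_U)=B$ by normality, and $H^1(U,\OO_U)=H^2_{\G n}(B)$. Take $e_0$ as
above for this module. Put $q=p^{e_0+1}$, $\Theta=\{0,\dots,q-1\}^d$ and
$\nu=(q-1,\dots,q-1)$. Let $\mathbf e_j\in\Theta$ be the $j$-th unit vector.

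Let $O$ be a local ring of $U$. The $D_\mu$ with $\mu\in\Theta$ are
$O^q$-linear. They define an $O$-algebra homomorphism
$$O\otimes_{O^q}O\to O[t_1,\dots,t_d]/(t_1^q,\dots,t_d^q),\qquad
1\otimes g\mapsto\sum_{\mu\in\Theta}D_\mu(g)t^\mu .$$
It is surjective, because the $D^i_1$ form a basis of the dual of the free module
$\Omega_O$. Both sides are free of rank $q^d$, so it is bijective. It follows
that the common kernel of the $D_\mu$, for $0\ne\mu\in\Theta$, is $O^q$. It also
follows that $D_\nu(g)$ is a unit for some $g\in O$.

By hypothesis $D_\mu D_\lambda=\binom{\mu+\lambda}{\mu}D_{\mu+\lambda}$. This
vanishes if $\mu,\lambda\in\Theta$ and $\mu+\lambda\notin\Theta$. Hence
$D_\nu(g)\in O^q$, and we may assume that $D_\nu(g)=1$. Fix $j$. The element
$f=-D_{\nu-\mathbf e_j}(g)$ then satisfies
\begin{equation}\label{coord}
D_{\mathbf e_j}(f)=1,\qquad D_\mu(f)=0\quad\mbox{for }
\mu\in\Theta\setminus\{0,\mathbf e_j\}.
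\end{equation}

So (\ref{coord}) has solutions $f_\alpha$ on the members of an open covering of
$U$. Their differences are $q$-th powers, say
$f_\alpha-f_\beta=c_{\alpha\beta}^q$. The $c_{\alpha\beta}$ form a cocycle, whose
class in $H^1(U,\OO_U)$ is killed by $F^{e_0+1}$. It is therefore killed by
$F^{e_0}$, that is, $c_{\alpha\beta}^{q/p}=g_\alpha-g_\beta$ for some regular
functions $g_\alpha$. The functions $f_\alpha-g_\alpha^p$ glue to an element
$x_j\in B$, and $D^i_1(x_j)=\delta_{ij}$.

The derivations $\partial_i=D_1^i$ commute and satisfy $\partial_i^p=0$. By
normality their common kernel in $B$ is $B^p$. Let $\mu$ run through
$\{0,\dots,p-1\}^d$. The operator $\Pi=\sum_\mu(-x)^\mu\partial^\mu/\mu!$ maps
$B$ into $B^p$, and Taylor's formula gives
$g=\sum_\mu x^\mu\,\Pi(\partial^\mu g)/\mu!$ for all $g\in B$. So the $p^d$
monomials $x^\mu$ generate the $B^p$-module $B$, which has rank $p^d$. Hence $B$
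is free over $B^p$, and it is regular. This is a contradiction.
\end{proof}

Finally we consider regular local rings which are not essentially of finite type.
Fern\'andez-Lebr\'on and Narv\'aez-Macarro asked whether such a ring can have a
non-integrable derivation over a quasi-coefficient field. This is impossible if
the ring has a $p$-basis over that field (see \cite{tirado}). The following ring
is built in the classical way, from a single power series.

\begin{statement}{Proposition}\label{dvr}
Let $k_0=\mathbb F_p(a_1,a_2,\dots)$, where the $a_i$ are indeterminates. Put
$$y=\sum_{i\ge1}a_ix^{pi},\qquad K=k_0(x,y)\subset k_0((x)),\qquad
R=K\cap k_0[[x]].$$
Then $R$ is an excellent discrete valuation ring with coefficient field $k_0$,
the module $\Der_{k_0}(R)$ is free of rank one, and $\Ider_{k_0}(R)=0$.
\end{statement}

\begin{proof}
Clearly $R$ is a discrete valuation ring with completion $k_0[[x]]$. Let
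$\partial_i$ be the derivation of $k_0((x))$ which applies
$\partial/\partial a_i$ to each coefficient. Then $\partial_iy=x^{pi}$.

The space $\Omega_{K/\mathbb F_p}$ is spanned by $dx$, $dy$ and the $da_i$. These
elements are linearly independent in $\Omega_{k_0((x))/\mathbb F_p}$. Indeed, if
we evaluate a linear relation on $\partial_i$ for $i$ large, we see that $dy$
does not occur in it; we then evaluate it on $d/dx$ and on the remaining
$\partial_i$. By \cite{mat86}, Th.~26.6, the extension $k_0((x))/K$ is separable.
Hence $R$ is excellent.

The derivation $d/dx$ kills $y$, so it preserves $K$ and $R$. By continuity, a
$k_0$-derivation of $R$ is determined by its value at $x$. Thus
$\Der_{k_0}(R)=R\cdot d/dx$.

Suppose that $\Ider_{k_0}(R)\ne0$. Then its rank equals $\dim R$. By \cite{fn},
Th.~3.14, this implies that the Taylor operators $\Delta_i$ of $k_0[[x]]$
preserve $R$. In particular
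$$w=\Delta_p(y)=\sum_{i\ge1}i\,a_ix^{p(i-1)}\in K.$$
So there is $\lambda\in K$ such that $dw-\lambda\,dy$ is a linear combination of
$dx$ and finitely many $da_i$. Evaluating on $\partial_i$, we get
$ix^{p(i-1)}=\lambda x^{pi}$ for all large $i$. Thus $\lambda x^p=i$ for all
large $i$, which is absurd.
\end{proof}

\end{document}
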